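\documentclass{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=black}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\te}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\esl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cG}{\check{G}}
\newcommand{\cT}{\check{T}}
\newcommand{\cg}{\check{\mathfrak{g}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
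\newcommand{\pt}{\mathrm{pt}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\tf}{\mathrm{tf}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Coinvariants of medium algebras by counting Iwahori cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elkner has shown that, modulo torsion, coinvariant algebras of Hausel's medium algebras are equivariant cohomology rings of fixed loci in affine Schubert varieties. We give a short proof of this theorem, for pinning-preserving automorphisms and quasi-anisotropic real structures at once. Explicit characteristic classes are algebraically independent on the fixed locus in the affine Grassmannian, and Bott's formula shows that this locus has too few cells to carry any other classes. The count replaces the rational homotopy theory of the original proof. It also recovers the identification of medium algebras with equivariant cohomology, without the geometric Satake equivalence.
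\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Medium algebras and their coinvariants}
A medium algebra assembles the weights of an irreducible representation into a branched cover of the adjoint quotient. To define it, fix a connected complex reductive group $G$ with Lie algebra $\g$, and an irreducible representation $\rho^\lambda\colon\g\to\End(V^\lambda)$ of highest weight $\lambda$, with set of weights $\wt(\lambda)$. Then $\M^\lambda(\g)$ is the algebra of maps $\g\to\End(V^\lambda)$ generated by $\C[\g]^G$ and the maps $\rho^\lambda\circ F$, where $F\colon\g\to\g_\der$ is polynomial and $G$-equivariant. Hausel \cite{Hausel} introduced these subalgebras of Kirillov's family algebras \cite{Kirillov} and found an isomorphism
\begin{equation}\label{eq:hausel}
\M^\lambda(\g)\cong H^*_{\cG}(\Gr^{\le\lambda}),
\end{equation}
where $\Gr^{\le\lambda}$ is the Schubert variety labelled by $\lambda$ in the affine Grassmannian $\Gr$ of the dual group $\cG$.

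Let $\zeta\in\{1,-1\}$, and let $a\in\Out(G)$ be compatible with $\lambda$, meaning that $\rho^\lambda\circ\eta\cong\rho^\lambda$ for $\eta\in a$. The substitutions
\[
p(x)\mapsto p(\zeta\eta^{-1}x)\quad(p\in\C[\g]^G),\qquad F(x)\mapsto \eta F(\zeta\eta^{-1}x)
\]
define an automorphism $\iota=\iota_{a,\zeta}$ of $\M^\lambda(\g)$, independent of the choice of $\eta\in a$. Its fixed scheme is the spectrum of the \emph{coinvariant ring}, which for an automorphism $\phi$ of a ring $R$ is $R_\phi=R/(r-\phi(r)\mid r\in R)$.

Elkner computed such rings for $\zeta=-1$ and minuscule $\lambda$ in \cite{Elkner1}, and for general $\lambda$, up to torsion, in \cite{Elkner2}. Our aim is a short proof of the latter result.

\subsection{Main results}
There are two cases, a complex and a real one.
\begin{itemize}
\item[(C)] $\zeta=1$, and $\sigma$ is a pinning-preserving automorphism of $\cG$. We put $\theta=\sigma$.
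\item[(R)] $\zeta=-1$, $a^2=1$, and $\sigma$ is a \emph{quasi-anisotropic} real structure of $\cG$, that is, one whose Cartan involution $\theta$ preserves a pinning.
\end{itemize}
In both, $\sigma$ is chosen to act on the coweights of $\cG$ as $a^{-1}$ acts on the weights of $G$, up to the Weyl group. The hypothesis of the theorem is:
\begin{itemize}
\item[$(*)$] $\cg=\Lie(\cG)$ has no ideal $\esl_{2n+1}(\C)$, $n\ge1$, on which a power of $\sigma$ restricts to a nontrivial automorphism (in case (C)), or on which $\sigma$ restricts to a split real structure (in case (R)).
\end{itemize}

\begin{introthm}[{Elkner \cite[Thm.\,5.16; Thms.\,C.1 and C.2]{Elkner2}}]\label{thm:A}
\leavevmode
\begin{itemize}
\item[(i)] The map $\sigma$ preserves $\Gr^{\le\lambda}$, and \eqref{eq:hausel} takes $\iota$ to $\sigma^*$.
\item[(ii)] If $(*)$ holds, then \eqref{eq:hausel} and restriction induce compatible isomorphisms
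\begin{gather*}
\C[\g]^G_\iota\cong H^*_{\cG}(\pt)_{\sigma^*}\cong H^*_{\cG^{\sigma\circ}}(\pt),\\
\big(\M^\lambda(\g)_\iota\big)_\tf\cong\big(H^*_{\cG}(\Gr^{\le\lambda})_{\sigma^*}\big)_\tf\cong H^*_{\cG^{\sigma\circ}}\big((\Gr^{\le\lambda})^\sigma\big).
\end{gather*}
Here $\tf$ denotes the quotient by torsion over the ring in the first line.
\end{itemize}
\end{introthm}

The isomorphism \eqref{eq:hausel} is normalised by an $a$-invariant form on $\g$; see Remark~\ref{rmk:infinite} for $a$ of infinite order.

The difficulty in Theorem~\ref{thm:A} is the surjectivity of restriction to the fixed locus, above all in case (R). We obtain it by naming generators. Choose basic invariant polynomials $p_1,\dots,p_r$ of $\cg_\der$, of degrees $d_j$, such that $p_j\circ\theta=\epsilon_jp_j$ for scalars $\epsilon_j$, and put
\[
J=\{j\mid\epsilon_j=\zeta\}.
\]
Each $p_j$ gives a characteristic class $q_j\in H^{2d_j-2}_{\cG}(\Gr)$.

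\begin{introthm}[See Theorem~\ref{thm:generators}]\label{thm:B}
Assume $(*)$, and let $Z\ne\emptyset$ be the set of $\sigma$-fixed points in a connected component of $\Gr$. Then $H^*_{\cG^{\sigma\circ}}(Z)$ is the polynomial ring over $H^*_{\cG^{\sigma\circ}}(\pt)$ on the restrictions of the $q_j$, $j\in J$.
\end{introthm}

\subsection{Comments on methods and earlier work}
The whole argument is visible for the Lorentz group $\mathrm{SO}(2n-1,1)$. There $Z$ has one cell in each dimension $0,\,2n-2,\,4n-4,\dots$, and the only basic invariant indexed by $J$ is the Pfaffian $x_1\cdots x_n$. Its class $q$ has degree $2n-2$ and restricts to $k\,x_2\cdots x_n$ at the real coweight $(k,0,\dots,0)$. Since $k$ takes infinitely many values, the powers of $q$ are independent over the base ring. There is one power for each cell, so they form a basis.

In \cite{Elkner2}, surjectivity is proved by passing to loop spaces through the Quillen--Mitchell equivalence. The induced map is then computed with Sullivan models, the Milnor--Moore theorem, Samelson's theorem and transgression, and connected components require a separate analysis. None of these steps occurs here. Beyond standard invariant theory and localisation, we use the Iwahori cell decomposition, Bott's formula, and a five-line table of restricted root systems. No result of \cite{Elkner1,Elkner2} is assumed.

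Several ideas are borrowed. Proving injectivity by localisation and then comparing graded dimensions is how Bezrukavnikov and Finkelberg compute the equivariant cohomology of the complex affine Grassmannian \cite[Thm.\,1]{BF}. Our contribution is to run their argument on the fixed locus, with classes restricted from the ambient space, so that it proves the required surjectivity. The construction of the $q_j$ is that of Atiyah and Bott \cite{AB}. The topology of the real loci in question goes back to \cite{BS,Araki}. It has been studied through the real Satake equivalence in \cite{OBrien,CMNO,CO}, where the rescaling of degrees recorded in our table also appears. Lemma~\ref{lem:base} and its proof by Kostant slices are from \cite{Elkner1}. The concluding comparison on one fibre follows \cite{Elkner2}, where the idea is credited to Zveryk.

Theorem~\ref{thm:B} is an explicit, componentwise form of \cite[Thms.\,B.1 and B.2]{Elkner2} under $(*)$. Those two results on the full affine Grassmannian also cover the factors excluded by $(*)$. We neither need nor reprove them in that generality.

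\subsection{Structure of the article}
\S\ref{sec:prelim} fixes notation and states the classical inputs. \S\ref{sec:count} treats the base ring and counts cells. Theorem~\ref{thm:B} is proved in \S\ref{sec:generators}, and Theorem~\ref{thm:A}, including \eqref{eq:hausel}, in \S\ref{sec:coinv}.

\subsection{Conventions}
Cohomology has complex coefficients. Groups and varieties carry the classical topology, and a superscript $\circ$ denotes the identity component. Inequalities between power series are meant coefficientwise.

\section{Preliminaries and setting}\label{sec:prelim}

\subsection{Groups and invariants}
Fix a pinning of $\cG$ preserved by $\theta$, with maximal torus $\cT$ and Weyl group $W$. Write $\h=\Lie(\cT)$ and $\h'=\h\cap\cg_\der$, and let $Q\subseteq\Lambda\subseteq\h$ be the coroot and coweight lattices. Thus $\Lambda$ is also the weight lattice of $G$.

The pinning determines a compact real structure $\tau$, which commutes with $\theta$ and acts on $\Lambda$ by $-1$. In case (R), $\sigma$ and $\theta\tau$ have the same Cartan involution, so they are conjugate under an inner automorphism \cite[Cor.\,3.17]{AT}. After conjugating $\theta$ and the pinning, we may assume $\sigma=\theta\tau$. In both cases, then,
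\[
\sigma=\theta\ \text{ on } U\coloneqq\cG^\tau,\qquad \sigma=\zeta\theta\ \text{ on }\Lambda.
\]
The group $K\coloneqq U^{\theta\circ}$ is maximal compact in both $\cG^{\sigma\circ}$ and $\cG^{\theta\circ}$, so we compute equivariant cohomology with $U$ and $K$. The sum $h$ of the positive coroots is regular and $\theta$-fixed. Hence its centraliser $\h^\theta$ in $\cg^\theta$ is a Cartan subalgebra of $\cg^\theta$. The base rings are
\[
A\coloneqq H^*_U(\pt)=\C[\cg]^{\cG}=\C[\h]^W,\qquad
B\coloneqq H^*_K(\pt)=\C[\cg^\theta]^{\cG^{\theta\circ}}\subseteq\C[\h^\theta],
\]
and $\sigma^*$ acts on $A$ by precomposition with $\theta$.

Since $\theta$ has finite order on $\h'$, we can choose homogeneous free generators $p_1,\dots,p_r$ of $\C[\h']^W$ with $p_j\circ\theta=\epsilon_jp_j$. We extend them to $\h$ by projecting along the centre. For regular $x\in\h$, the differentials $dp_j(x)$ form a basis of $(\h')^*$ \cite[\S3.13]{Humphreys}. If also $\theta x=x$, then $dp_j(x)\circ\theta=\epsilon_j\,dp_j(x)$. Let $\fa\coloneqq Q^\sigma\otimes\C$, which is the $\zeta$-eigenspace of $\theta$ in $\h'$. We conclude:
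\begin{equation}\label{eq:jacobian}
\text{for regular $x\in\h^\theta$, the $dp_j(x)$ with $j\in J$ restrict to a basis of $\fa^*$.}
\end{equation}

\subsection{Equivariant cohomology}\label{subsec:even}
Let a compact connected group act on a CW complex with only even-dimensional cells, finitely many in each dimension. The Serre spectral sequence of the Borel construction degenerates for parity reasons. Therefore equivariant cohomology is free over the base ring, with one generator of degree $k$ for each $k$-cell, and restriction to an invariant subcomplex is surjective.

\subsection{Affine Grassmannians and Iwahori cells}
We identify $\Gr$ with the space of based polynomial loops in $U$, on which $U$ acts by conjugation \cite[ch.\,8]{PS}. Its $\cT$-fixed points are the loops $t^\mu$, $\mu\in\Lambda$, and $\sigma(t^\mu)=t^{\sigma\mu}$. Its components $\Gr_\gamma$ are indexed by $\gamma\in\Lambda/Q$, and $t^\mu$ lies in $\Gr^{\le\lambda}$ exactly when $\mu\in\wt(\lambda)$.

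In both cases $\Gr^\sigma$ is the real affine Grassmannian
\[
\Gr_L(\R)=L(\R(\!(t)\!))/L(\R[[t]])
\]
of a connected real reductive group $L$. In case (R), $L$ is the real form $\cG^\sigma$ \cite[\S3]{Nadler}. In case (C), a fixed based loop is a loop in $K$, so $L$ is $\cG^{\theta\circ}$ regarded as a real group.

We need two classical facts. For a root $\alpha$ and a coweight $\mu$, put $\ell_\alpha(\mu)=\langle\alpha,\mu\rangle$ if $\langle\alpha,\mu\rangle\ge0$, and $\ell_\alpha(\mu)=-\langle\alpha,\mu\rangle-1$ otherwise.

\begin{prop}[Iwahori decomposition; \cite{BT}, {\cite[\S5]{Mitchell}}]\label{prop:cells}
Let $L$ be a connected real reductive group with maximal split torus $S$, restricted roots $\Sigma$ and multiplicities $m_\alpha$. Let $I\subseteq L(\R[[t]])$ be the preimage of the minimal parabolic subgroup given by a positive system $\Sigma^+$. The orbits $C_\mu=I\cdot t^\mu$, $\mu\in X_*(S)$, are the cells of a CW decomposition of $\Gr_L(\R)$, and
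\[
\dim C_\mu=\sum_{\alpha\in\Sigma^+}m_\alpha\,\ell_\alpha(\mu).
\]
\end{prop}

\begin{prop}[Bott's formula; \cite{Bott}, {\cite[\S8.9]{Humphreys}}]\label{prop:bott}
Let $\Sigma$ be a reduced root system with exponents $e_1,\dots,e_s$, and put $\ell(\mu)=\sum_{\alpha\in\Sigma^+}\ell_\alpha(\mu)$. For each coset $c$ of the coroot lattice $\Z\Sigma^\vee$ in the coweight lattice of $\Sigma$,
\[
\sum_{\mu\in c}u^{\ell(\mu)}=\prod_{i=1}^s\frac1{1-u^{e_i}}.
\]
\end{prop}

Here $\ell(\mu)$ is the minimal length in the coset $t^\mu W_\Sigma$ of the extended affine Weyl group \cite[\S1]{IM}. The formula is usually stated for $c=\Z\Sigma^\vee$. Left multiplication by elements of length zero transports it to every $c$.

\section{Invariants and cells of the fixed locus}\label{sec:count}

\subsection{The base ring}
\begin{lem}\label{lem:base}
Restriction induces an isomorphism $A_{\sigma^*}\cong B$. The degrees of the basic invariants of $\cg_\der^\theta$ are the $d_j$ with $\epsilon_j=1$.
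\end{lem}
\begin{proof}
Let $e$ be the sum of the root vectors in the pinning. The principal $\esl_2$-triple $(e,h,f)$ is fixed by $\theta$. As $\operatorname{ad}h$ has even eigenvalues, the centraliser of $e$ in $\cg^\theta$ has the same dimension as the centraliser $\h^\theta$ of $h$. So the triple is principal in $\cg^\theta$ too. By Kostant's slice theorem \cite[Thm.\,7]{Kostant}, restriction identifies $A$ with the coordinate ring of the affine space $e+\cg_f$, where $\cg_f$ is the centraliser of $f$. Likewise it identifies $B$ with the coordinate ring of $e+\cg_f^\theta$. The second space is the fixed scheme of $\theta$ on the first, which proves the first claim. Applied to $\cg_\der$, it shows that $\cg_\der^\theta$ has invariant ring $\C[p_j\mid\epsilon_j=1]$.
\end{proof}

\subsection{The cell count}
\begin{lem}\label{lem:count}
Assume $(*)$, and let $\gamma\in\Lambda/Q$. Then $\Gr_\gamma^\sigma$ is the union of Iwahori cells $C_\mu$ indexed by $\mu\in\gamma\cap\Lambda^\sigma$. These have even dimension, and
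\[
\sum_{\mu\in\gamma\cap\Lambda^\sigma}u^{\dim C_\mu}\le\prod_{j\in J}\frac1{1-u^{2d_j-2}}.
\]
\end{lem}
\begin{proof}
We first establish the following properties of $L$.
\begin{itemize}
\item[(a)] $L$ has a maximal split torus with coweight lattice $\Lambda^\sigma$.
\item[(b)] $\Sigma$ is reduced, and on each irreducible component the multiplicity is an even constant $m$.
\item[(c)] As $e_i$ runs over the exponents of all components, the numbers $me_i$ are the numbers $2d_j-2$, $j\in J$, counted with repetition.
\end{itemize}
In case (C), $\Sigma$ is the root system of $\cg^\theta$ and $m=2$. So (a) and (b) are clear, and (c) is Lemma~\ref{lem:base}.

In case (R), consider the simple ideals of $\Lie(L)$ one at a time. Each comes from two ideals of $\cg$ interchanged by $\theta$, or from one ideal on which $\theta$ is a diagram automorphism. The nontrivial automorphism of $A_{2n}$ gives $\esl_{2n+1}(\R)$ and is excluded by $(*)$. The table lists the remaining possibilities, with $\Sigma$ and $m$ from \cite[ch.\,X, Table VI]{Helgason}. By Lemma~\ref{lem:base}, the last column is obtained by removing the degrees of $\cg^\theta$ from those of $\cg$.
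\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
real form & $(\cg,\cg^\theta)$ & $\Sigma$ & $m$ & exponents of $\Sigma$ & $d_j$, $j\in J$\\
\hline
compact & $(\fl,\fl)$ & $\emptyset$ & -- & none & none\\
complex & $(\fl\oplus\fl,\fl)$ & roots of $\fl$ & $2$ & $e_1,\dots,e_s$ & $e_1+1,\dots,e_s+1$\\
$\esl_n(\mathbb H)$ & $(A_{2n-1},C_n)$ & $A_{n-1}$ & $4$ & $1,2,\dots,n-1$ & $3,5,\dots,2n-1$\\
$\so(2n-1,1)$ & $(D_n,B_{n-1})$ & $A_1$ & $2n-2$ & $1$ & $n$\\
$\mathfrak e_{6(-26)}$ & $(E_6,F_4)$ & $A_2$ & $8$ & $1,2$ & $5,9$\\
\hline
\end{tabular}
\end{center}
Properties (b) and (c) hold in every row. In particular $\Sigma$ has rank $|J|$, which equals $\dim\fa$ by \eqref{eq:jacobian}. So the split part of $\cT$ is a maximal split torus, which is (a).

Next we show, in both cases, that
\begin{equation}\label{eq:lattice}
Q^\sigma\subseteq\Z\Sigma^\vee.
\end{equation}
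Since $\sigma=\zeta\theta$ and $\theta$ permutes the simple coroots, $Q^\sigma$ is spanned by the sums of the $\sigma$-orbits of simple coroots. Let $O$ be the $\sigma$-orbit of a simple root $\alpha$, and suppose its sum is nonzero; in case (R) this means $O=\{\alpha,-\theta\alpha\}$ with $\theta\alpha\neq\alpha$. The roots in $O$ are mutually orthogonal, because adjacent nodes of a Dynkin diagram can share a $\theta$-orbit only in the components of type $A_{2n}$ excluded by $(*)$. The restriction $\bar\alpha$ of $\alpha$ to $\fa$ lies in $\Sigma$: in case (R) every nonzero restriction does, and in case (C) the sum of the pinning vectors over $O$ is a root vector. Under the Killing form, $\bar\alpha$ is the average of $O$. Hence $|\bar\alpha|^2=|\alpha|^2/|O|$ and
\[
\bar\alpha^\vee=\frac{2\bar\alpha}{|\bar\alpha|^2}=\sum_{\beta\in O}\beta^\vee,
\]
which proves \eqref{eq:lattice}.

Now (a), (b) and Proposition~\ref{prop:cells} give the cells and their parity. The set $\gamma\cap\Lambda^\sigma$ is empty or a coset of $Q^\sigma$. By \eqref{eq:lattice}, projection along the centre embeds it in a single coset of $\Z\Sigma^\vee$ in the coweight lattice of $\Sigma$. Apply Proposition~\ref{prop:bott} to each component of $\Sigma$, with $u^m$ in place of $u$. This bounds the series by $\prod_i(1-u^{me_i})^{-1}$, and (c) finishes the proof.
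\end{proof}

\section{Generators of equivariant cohomology}\label{sec:generators}

\subsection{Characteristic classes}
A class in $H^*_U(\Gr)$ restricts at $t^\mu$ to a polynomial on $\h$. We write $f(x,\mu)$ for the value at $x\in\h$ of the restriction of the class $f$.

\begin{lem}\label{lem:classes}
There are classes $q_j\in H^{2d_j-2}_U(\Gr)$ with $q_j(x,\mu)=dp_j(x)(\mu)$.
\end{lem}
\begin{proof}
Use the evaluation map $\Gr\times S^1\to U$ as a clutching function along the equator of $S^2$. The result is a principal $U$-bundle on $\Gr\times S^2$. It is $U$-equivariant, with $U$ acting by left multiplication on the fibres over both hemispheres. Let $\omega\in H^2(S^2)$ be the orientation class, and define $q_j$ as the coefficient of $\omega$ in the equivariant characteristic class attached to $p_j$.

Over $\{t^\mu\}\times S^2$ the bundle reduces to the torus $U\cap\cT$. For the appropriate orientation, the line bundle attached to a character $\chi$ has equivariant Chern class $\chi+\langle\chi,\mu\rangle\omega$. Since $\omega^2=0$, the characteristic class restricts to $p_j(x+\omega\mu)=p_j(x)+\omega\,dp_j(x)(\mu)$.
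\end{proof}

\subsection{The fixed locus in the affine Grassmannian}
\begin{thm}\label{thm:generators}
Assume $(*)$, and suppose that $Z=\Gr_\gamma^\sigma$ is nonempty. Then the homomorphism of $B$-algebras
\[
B[y_j\mid j\in J]\to H^*_K(Z),\qquad y_j\mapsto q_j|_Z,
\]
is an isomorphism.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:count}, there is some $\mu_0\in\gamma\cap\Lambda^\sigma$. Let $P$ lie in the kernel. Restrict to the maximal torus of $K$ and to its fixed points $t^\mu\in Z$, $\mu\in\mu_0+Q^\sigma$. This gives
\[
P\big(x;\,(dp_j(x)(\mu))_{j\in J}\big)=0\qquad\text{for all }x\in\h^\theta,\ \mu\in\mu_0+Q^\sigma.
\]
As $Q^\sigma$ is Zariski dense in $\fa$, the identity persists for $\mu\in\mu_0+\fa$. If $x$ is regular, then by \eqref{eq:jacobian} the tuple $(dp_j(x)(\mu))_{j\in J}$ runs through all of $\C^J$. So the coefficients of $P$ vanish at all regular $x\in\h^\theta$. These are dense, whence $P=0$.

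Give $y_j$ the degree $2d_j-2$, and let $b(u)$ be the Poincar\'e series of $B$. The source has series $b(u)\prod_{j\in J}(1-u^{2d_j-2})^{-1}$. By \S\ref{subsec:even} the target has series $b(u)\sum_\mu u^{\dim C_\mu}$, which is no larger by Lemma~\ref{lem:count}. Our injection is therefore bijective in every degree.
\end{proof}

\subsection{The fixed locus in an affine Schubert variety}
From now on, write $X=\Gr^{\le\lambda}$. Compatibility of $a$ with $\lambda$ means that $\sigma\lambda\in W\lambda$, so $\sigma$ preserves $X$ and $\wt(\lambda)$.

\begin{cor}\label{cor:schubert}
\leavevmode
\begin{itemize}
\item[(i)] If $(*)$ holds, then $H^*_K(X^\sigma)$ is free of rank $|\wt(\lambda)^\sigma|$ over $B$, and the restriction map $H^*_U(X)\to H^*_K(X^\sigma)$ is surjective.
\item[(ii)] In any case, $H^*_U(X)$ is free of rank $|\wt(\lambda)|$ over $A$, and is generated as an $A$-algebra by $q_1,\dots,q_r$.
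\end{itemize}
\end{cor}
\begin{proof}
For (i), we may assume $X^\sigma\ne\emptyset$. The set $X^\sigma$ is closed and $I$-stable in $Z=\Gr_{\lambda+Q}^\sigma$, so it is the subcomplex formed by the cells $C_\mu$ with $\mu\in\wt(\lambda)^\sigma$. By \S\ref{subsec:even}, $H^*_K(X^\sigma)$ is free of the stated rank and is a quotient of $H^*_K(Z)$. Theorem~\ref{thm:generators} shows that it is generated by $B$ and the $q_j$, $j\in J$. All of these come from $H^*_U(X)$, since $A\to B$ is onto by Lemma~\ref{lem:base}.

Part (ii) is the same argument for the automorphism $\sigma=\id$, which satisfies $(*)$ and has $J=\{1,\dots,r\}$.
\end{proof}

\section{Medium algebras and coinvariants}\label{sec:coinv}

\subsection{Comparison of automorphisms}
Let $T\le G$ be the maximal torus dual to $\cT$, with Lie algebra $\te$. Fix a nondegenerate symmetric form on $\g$ that is invariant under $G$ and $a$, and use it to identify $\te$ with $\te^*=\h$. This identifies $\C[\g]^G$ with $A$.

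\begin{proof}[Proof of \eqref{eq:hausel} and of Theorem~\ref{thm:A}(i)]
We embed both sides in the ring of polynomial functions on $\h\times\wt(\lambda)$. For $H^*_U(X)$ we use $f\mapsto f(x,\mu)$, which is injective by freeness and the localisation theorem. By Corollary~\ref{cor:schubert}(ii), the image is generated over $A$ by the functions $dp_j(x)(\mu)$.

An equivariant map $F\colon\g\to\g_\der$ sends $\te$ to $\te$. Hence, for $E\in\M^\lambda(\g)$ and $x\in\te$, the operator $E(x)$ acts on the $\mu$-weight space by a scalar $E(x,\mu)$. These scalars determine $E$, because $G\cdot\te$ is dense in $\g$. Every $F$ is a $\C[\g]^G$-linear combination of the gradients $\nabla p_j$. Indeed, at a regular $x$ the gradients form a basis of the centraliser of $x$ in $\g_\der$ \cite[Thm.\,9]{Kostant}, which contains $F(x)$, and the invariant coefficient functions extend across the irregular locus, which has codimension three. The scalar attached to $\rho^\lambda\circ\nabla p_j$ is $dp_j(x)(\mu)$. The two images thus agree, which gives \eqref{eq:hausel}. This is the isomorphism used in \cite[\S3.5]{Elkner2}, as that one is also compatible with restriction to $\te$ and to the fixed points.

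Choose $\eta\in a$ preserving $T$ such that $\eta^{-1}=\sigma=\zeta\theta$ on $\Lambda$. Evaluating on generators, we find
\[
(\iota E)(x,\mu)=E(\zeta\eta^{-1}x,\eta^{-1}\mu)=E(\theta x,\sigma\mu).
\]
On the other hand, $\sigma$ acts on $U\cap\cT$ by $\theta$ and sends $t^\mu$ to $t^{\sigma\mu}$, so
\begin{equation}\label{eq:action}
(\sigma^*f)(x,\mu)=f(\theta x,\sigma\mu).
\end{equation}
Thus $\iota$ corresponds to $\sigma^*$.
\end{proof}

\subsection{The coinvariant algebra}
\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Part (i) gives the left isomorphism in each line, and Lemma~\ref{lem:base} completes the first line. Put $M=H^*_U(X)$ and $N=H^*_K(X^\sigma)$. Since $\sigma$ is the identity on $K$ and on $X^\sigma$, restriction factors through a homomorphism of $B$-algebras $M_{\sigma^*}\to N$. By Corollary~\ref{cor:schubert}(i) it is surjective, and $N$ is free of rank $|\wt(\lambda)^\sigma|$. Hence $M_{\sigma^*}\cong N\oplus N'$ as $B$-modules, where the kernel $N'$ is finitely generated. It remains to show that $N'$ is torsion.

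Let $\m\subset A$ and $\n\subset B$ be the maximal ideals of the regular element $h\in\h^\theta$; the second is the image of the first. Consider the algebra homomorphism
\[
M/\m M\to\C^{\wt(\lambda)},\qquad f\mapsto f(h,\cdot).
\]
It is surjective, because the $q_j(h,\cdot)=dp_j(h)$ form a basis of $(\h')^*$ and therefore separate the points of $\wt(\lambda)\subseteq\lambda+Q$. It is then bijective by Corollary~\ref{cor:schubert}(ii). By \eqref{eq:action}, it takes $\sigma^*$ to the permutation of coordinates by $\sigma$. Passing to coinvariant rings gives
\[
M_{\sigma^*}/\n M_{\sigma^*}=(M/\m M)_{\sigma^*}\cong\C^{\wt(\lambda)^\sigma}.
\]
This has the same dimension as $N/\n N$, so $N'=\n N'$. By Nakayama's lemma, $N'$ is annihilated by an element of $1+\n$. Hence $N'$ is the torsion submodule of $M_{\sigma^*}$, and $(M_{\sigma^*})_\tf\cong N$.
\end{proof}

\begin{rmk}[Infinite order]\label{rmk:infinite}
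The invariant form chosen above exists whenever $a$ has finite order, in particular for semisimple $G$ and in case (R). If $a$ has infinite order, such a form need not exist on the centre $\fz$ of $\g$. Part (i) is then to be read with Kirillov's original convention, in which elements of $\M^\lambda(\g)$ are maps on $\g^*$. No form on $\fz$ is needed in that convention, and the proof is unchanged. Part (ii) holds in either convention. Indeed, the two algebras are $\C[\fz]\otimes\M^\lambda(\g_\der)$ and $\C[\fz^*]\otimes\M^\lambda(\g_\der)$, coinvariant rings commute with tensor products, and the fixed subspaces of $a$ in $\fz$ and $\fz^*$ have the same dimension.
\end{rmk}

\begin{rmk}[The fixed locus]
We have stated Theorem~\ref{thm:A} in terms of $X^\sigma$, as in \cite[Thm.\,5.16]{Elkner2}; the introduction of that paper writes $\Gr^{\le\lambda}_{\cG^\sigma}$. In case (R) this is the real locus of $X$. In case (C), under $(*)$, it is the Schubert variety of $\cG^{\sigma\circ}$ labelled by $\lambda$. Indeed, the orbit sums in the proof of \eqref{eq:lattice} are then the simple coroots of $\cG^{\sigma\circ}$, so the dominance orders of the two groups agree on $\Lambda^\sigma$.
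\end{rmk}

\begin{thebibliography}{99}

\bibitem{AT} J.~Adams and O.~Ta\"ibi, \emph{Galois and Cartan cohomology of real groups}, Duke Math. J. 167 (2018), 1057--1097.

\bibitem{Araki} S.~Araki, \emph{On Bott--Samelson $K$-cycles associated with symmetric spaces}, J. Math. Osaka City Univ. 13 (1962), 87--133.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{BF} R.~Bezrukavnikov and M.~Finkelberg, \emph{Equivariant Satake category and Kostant--Whittaker reduction}, Mosc. Math. J. 8 (2008), 39--72.

\bibitem{Bott} R.~Bott, \emph{An application of the Morse theory to the topology of Lie-groups}, Bull. Soc. Math. France 84 (1956), 251--281.

\bibitem{BS} R.~Bott and H.~Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. 80 (1958), 964--1029.

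\bibitem{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972), 5--251.

\bibitem{CMNO} T.-H.~Chen, M.~Macerato, D.~Nadler and J.~O'Brien, \emph{Quaternionic Satake equivalence}, arXiv:2207.04078.

\bibitem{CO} T.-H.~Chen and J.~O'Brien, \emph{Lorentzian and octonionic Satake equivalence}, arXiv:2409.03969.

\bibitem{Elkner1} M.~Elkner, \emph{On involutions of minuscule Kirillov algebras induced by real structures}, arXiv:2411.16270.

\bibitem{Elkner2} M.~Elkner, \emph{Automorphisms of medium algebras and quasi-anisotropic real affine Grassmannians}, arXiv:2610.18170.

\bibitem{Hausel} T.~Hausel, \emph{Commutative avatars of representations of semisimple Lie groups}, Proc. Natl. Acad. Sci. USA 121 (2024); arXiv:2311.02711.

\bibitem{Helgason} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

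\bibitem{Humphreys} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{IM} N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965), 5--48.

\bibitem{Kirillov} A.~A.~Kirillov, \emph{Family algebras}, Electron. Res. Announc. Amer. Math. Soc. 6 (2000), 7--20.

\bibitem{Kostant} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem{Mitchell} S.~A.~Mitchell, \emph{Quillen's theorem on buildings and the loops on a symmetric space}, Enseign. Math. 34 (1988), 123--166.

\bibitem{Nadler} D.~Nadler, \emph{Perverse sheaves on real loop Grassmannians}, Invent. Math. 159 (2005), 1--73.

\bibitem{OBrien} J.~O'Brien, \emph{Homology of loops on a splitting-rank symmetric space via the geometric Satake for real groups}, arXiv:2309.09935.

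\bibitem{PS} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
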